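\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\A}{\mathfrak{A}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\ZC}{\mathcal{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HS}{\mathcal{H}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Inn}{\overline{\mathrm{Inn}}}
\newcommand{\sa}{\mathrm{sa}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Approximately inner automorphisms]{Approximately inner automorphisms of a simple $\ZC$-stable $C^*$-algebra, without classification}
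\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Ng and Ruiz: $\Inn_0(\A)$ is a simple topological group, and $\Inn(\A)/\Inn_0(\A)$ is an inverse limit of discrete quotients of $K_1(\A)$. The proof applies to every separable, simple, unital, nuclear, $\ZC$-stable $C^*$-algebra $\A$ satisfying the Universal Coefficient Theorem (UCT). It uses no tracial approximation, no homotopy lemma and no classification theorem.
\end{abstract}

\maketitle

\section{Introduction}

Let $\A$ be a unital $C^*$-algebra and give $\Aut(\A)$ the point-norm topology. The unitary group $U(\A)$ and its identity component $U(\A)_0$ act on $\A$ by conjugation, and the closures of their images are normal subgroups
\[
\Inn_0(\A)\lhd\Inn(\A)\lhd\Aut(\A).
\]

Elliott and R{\o}rdam \cite{ER} asked whether, for simple $\A$, the first group is topologically simple and the quotient $\Inn(\A)/\Inn_0(\A)$ is totally disconnected. They proved both statements for simple AT algebras of real rank zero. Ng and Ruiz computed the quotient for tracially AI algebras and Kirchberg algebras in the nuclear UCT class \cite{NR1}. In \cite{NR2} they answered both questions for the class $\mathcal{A}_{\ZC}$ of separable, simple, unital, nuclear, $\ZC$-stable algebras whose tensor products with UHF algebras of infinite type are tracially AI and satisfy the UCT. Their description of the quotient is
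\begin{equation}\label{e:main}
\Inn(\A)/\Inn_0(\A)\cong\varprojlim K_1(\A)/H(G_n).
\end{equation}
Here $G_1\subseteq G_2\subseteq\cdots$ are finitely generated subgroups of $K_0(\A)$ which contain $[1]$ and have union $K_0(\A)$, the groups in the limit are discrete, and
\[
H(G)=\{\gamma([1]) : \gamma\in\operatorname{Hom}(G,K_1(\A))\}.
\]
Later Robert \cite{Ro} proved that $\Inn_0(\A)$ is topologically simple for every simple $C^*$-algebra; see also \cite{AD}. He deduced this from a description of the closed normal subgroups of $U(\A)_0$, which rests on the theory of closed Lie ideals \cite{BKS}.

We reprove both halves of the theorem of Ng and Ruiz. For simplicity of $\Inn_0(\A)$ we keep Robert's use of Trotter's formula. The study of Lie ideals and of commutator subgroups is replaced by one observation: a projection of $\A^{**}$ fixed by a nontrivial normal subgroup is central.

The larger saving is in \eqref{e:main}. The difficulty there, called Property (C) in \cite{NR1,NR2}, is to represent the elements of $H(G)$, for large $G$, by almost central unitaries. In \cite{NR2} such unitaries are built in two UHF-stabilizations of $\A$, using the classification of tracially AI algebras and existence and uniqueness theorems involving total $K$-theory. They are then joined by Lin's homotopy lemma. We instead take an irreducible representation $\pi$ of $\A$. The UCT and Kasparov's absorption theorem give a unitary, with coefficients in an auxiliary algebra $\fC$, that almost commutes with $\pi$. Kadison's transitivity theorem moves this unitary into $\A\otimes\ZC$, provided its coefficients lie in a small enough hereditary subalgebra. It remains to choose $\fC$ in advance so that it maps suitably into arbitrarily small hereditary subalgebras, and there is an explicit choice. The hypothesis on UHF-stabilizations is not needed.

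Section \ref{s:simple} proves simplicity. Section \ref{s:unitaries} lists the standard results that we quote and carries out the three steps just described. Section \ref{s:main} combines them to prove Property (C) and the main result, Theorem \ref{t:main}. Ng and Ruiz also record an exact sequence for $\Aut(\A)/\Inn(\A)$, which they read off from the classification of homomorphisms. We recall that deduction in Remark \ref{r:exact} and claim no simplification of it.

\section{Topological simplicity of $\Inn_0(\A)$}\label{s:simple}

In this section $\A$ is any simple unital $C^*$-algebra. We write $[x,y]=xy-yx$, and we extend automorphisms and bounded functionals normally to $\A^{**}$. The algebra in the next proof is modelled on Herstein's argument for Lie ideals that are subrings \cite[Chapter 1]{He}.

\begin{lemma}\label{l:fixed}
Let $N\neq\{\id\}$ be a normal subgroup of $\Inn_0(\A)$. Every projection $p\in\A^{**}$ fixed by $N$ is central.
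\end{lemma}

\begin{proof}
Let $R\subseteq\A^{**}$ be the von Neumann algebra of elements fixed by $N$, and put $q=1-p$. By normality, $e^{ith}pe^{-ith}\in R$ for $h\in\A_{\sa}$ and $t\in\mathbb{R}$. Differentiating and using weak$^*$ density, we get $[p,x]\in R$ for all $x\in\A^{**}$. So $R$ contains every $pxq=p[p,x]$ and, by taking adjoints, every $qxp$.

Fix $a\in\A$ and put $c=paq\in R$. For $b\in\A$ we have
\[
cb=p(aqb)q+c(qbp)\in R,
\]
and hence $cb=c\alpha(b)$ for $\alpha\in N$. It follows that $cbd=c\alpha(b)\alpha(d)=cb\alpha(d)$ for $b,d\in\A$. Thus the ideal $\{y\in\A : c\A y=0\}$ contains every $d-\alpha(d)$. It is therefore nonzero, so it contains $1$, and $c=0$. This shows that $p\A q=0$, so $p$ is central.
\end{proof}

\begin{theorem}[Robert \cite{Ro}]\label{t:simple}
$\Inn_0(\A)$ has no closed normal subgroup other than $\{\id\}$ and itself.
\end{theorem}

\begin{proof}
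Let $N\neq\{\id\}$ be a closed normal subgroup and set
\[
L=\{h\in\A_{\sa} : \Ad(e^{ith})\in N\text{ for all }t\in\mathbb{R}\}.
\]
Trotter's formula $e^{x+y}=\lim_n(e^{x/n}e^{y/n})^n$ shows that $L$ is a real subspace. For $\alpha\in N$ and $u\in U(\A)_0$ we have
\[
\Ad(\alpha(u)u^*)=\alpha\,\Ad(u)\,\alpha^{-1}\Ad(u)^{-1}\in N.
\]
Taking $u=e^{ith/n}$ and using the formula again, we get $\alpha(h)-h\in L$ for all $h\in\A_{\sa}$.

The next step is the counterpart of \cite[Lemma 3.9]{Ro}. For a finite set $\F\subseteq\A_{\sa}$, define $\partial\colon\A_{\sa}\to(\A_{\sa})^{\F}$ by $\partial x=(i[x,a])_{a\in\F}$. We claim that $\partial(L)$ is dense in $\partial(\A_{\sa})$. If not, the Hahn--Banach theorem gives hermitian $f_a\in\A^*$ such that the hermitian functional
\[
\varphi(x)=\sum_{a\in\F}f_a(i[x,a])
\]
is nonzero and vanishes on $L$. Then $\varphi\circ\alpha=\varphi$ for $\alpha\in N$. By uniqueness of the Jordan decomposition $\varphi=\varphi_+-\varphi_-$, the support projections $p_\pm$ of $\varphi_\pm$ are fixed by $N$. They are central by Lemma \ref{l:fixed}. The formula for $\varphi$ holds on $\A^{**}$, so $\|\varphi\|=\varphi(p_+-p_-)=0$, a contradiction.

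Now let $h\in\A_{\sa}$ and let $\F$ contain $h$. By the claim there are $l_n\in L$ such that $k_n=l_n-h$ satisfies $[k_n,a]\to0$ for $a\in\F$. The standard estimates
\[
\|e^{il_n}-e^{ih}e^{ik_n}\|\le\|[h,k_n]\|,\qquad \|[e^{ik_n},a]\|\le\|[k_n,a]\|
\]
show that $\Ad(e^{il_n})(a)\to\Ad(e^{ih})(a)$ for $a\in\F$. As $\F$ was arbitrary and $N$ is closed, $\Ad(e^{ih})\in N$. Such automorphisms generate a dense subgroup of $\Inn_0(\A)$.
\end{proof}

\section{Irreducible representations and almost commuting unitaries}\label{s:unitaries}

From now on $\A$ is separable, simple, unital, nuclear and $\ZC$-stable, and satisfies the UCT. Fix an irreducible representation $\pi$ of $\A$ on $\HS$, and put $\K=\K(\HS)$. Since $\A$ is simple, unital and infinite dimensional, $\pi$ is faithful and $\pi(\A)\cap\K=0$.

\subsection{Notation and quoted results}
For a $C^*$-algebra $\fC$, let $U(1+\fC)$ be the group of unitaries $1+c$, with $c\in\fC$, in the unitization. An element $w$ of $U(1+\K\otimes\fC)$ has a class $[w]\in K_1(\fC)$, and $[w,\pi(a)]$ denotes its commutator with the multiplier $\pi(a)\otimes1$. We say that $w$ is \emph{supported on} a subspace $\HS_0$ if $w-1\in\K(\HS_0)\otimes\fC$. By compression and polar decomposition, the unitaries with finite dimensional support are dense.

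Besides the UCT \cite{RS} and textbook facts, we use the following.

\begin{enumerate}
\item[(F1)] \emph{Absorption} (Kasparov \cite[Theorem 6]{Ka}). Let $\D$ be separable and let $\sigma$ be a unital representation of $\A$ on the Hilbert module $\HS\otimes\D$. Then $\sigma\oplus(\pi\otimes1)$ is unitarily equivalent to $\pi\otimes1$ modulo compact operators. Also (Voiculescu \cite{Vo}), the sum of countably many copies of $\pi$ is approximately unitarily equivalent to $\pi$.

\item[(F2)] \emph{Products} (\cite[Section 2.7]{WY}). If the $\fC_n$ are stable, then the natural map $K_*(\prod\fC_n)\to\prod K_*(\fC_n)$ is bijective. By the six-term sequence,
\[
K_1\Big(\prod\fC_n\Big/\bigoplus\fC_n\Big)=\prod K_1(\fC_n)\Big/\bigoplus K_1(\fC_n).
\]

\item[(F3)] \emph{The Jiang--Su algebra} (\cite{JS}; see also \cite[Section 2]{Rd}). For coprime $q$ and $n$, the algebra
\[
\ZC_{q,n}=\{f\in C([0,1],\M_q\otimes\M_n) : f(0)\in1\otimes\M_n,\ f(1)\in\M_q\otimes1\}
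\]
embeds unitally in $\ZC$, and the inclusion $\mathbb{C}\to\ZC_{q,n}$ is a $KK$-equivalence. There is an isomorphism $\Phi\colon\A\to\A\otimes\ZC$ approximately unitarily equivalent to $a\mapsto a\otimes1$. We identify $K_1(\A\otimes\ZC)$ with $K_1(\A)$ by either map.

\item[(F4)] \emph{Unitaries in $\ZC$-stable algebras} (Jiang \cite{Ji}; see \cite{Hu} for a short proof). For every $C^*$-algebra $\B$, the natural map $\pi_0(U(1+\B\otimes\ZC))\to K_1(\B\otimes\ZC)$ is bijective. In particular $U(\A)/U(\A)_0=K_1(\A)$.
\end{enumerate}

We need (F4) only for hereditary subalgebras $\B$ of $\A$. In that case it also follows from the fact that $\A\otimes\ZC$ is purely infinite or has stable rank one \cite{Rd}.

\subsection{Unitaries almost commuting with $\pi$}
The first lemma is a form of Paschke duality \cite{Pa}. The second localizes it by passing to a product, a device familiar from \cite{DE}.

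\begin{lemma}\label{l:global}
Let $\D$ be separable and let $\gamma\colon K_0(\A)\to K_1(\D)$ be a homomorphism. There are $w_n\in U(1+\K\otimes\D)$ with $[w_n]=\gamma([1])$ and $\|[w_n,\pi(a)]\|\to0$ for all $a\in\A$.
\end{lemma}

\begin{proof}
By the UCT, $\gamma$ is induced by an element of $KK^1(\A,\D)$. So there are a unital representation $\sigma$ of $\A$ on $\HS\otimes\D$ and a self-adjoint operator $h$ on this module such that $h^2-h$ and all $[h,\sigma(a)]$ are compact and $[e^{2\pi ih}]=\gamma([1])$. Replace $(\sigma,h)$ by $(\sigma\oplus(\pi\otimes1),h\oplus0)$ and conjugate by the unitary from (F1). We may then assume that $\sigma=\pi\otimes1$.

Let $(e_n)$ be an approximate unit of $\K\otimes\D$ that is quasicentral for $\pi(\A)\otimes1$, and put $h_n=(1-e_n)h(1-e_n)$. Since $[h,\pi(a)]$ is compact, $\|[h_n,\pi(a)]\|\to0$. The operators $h_n$ and $h$ lift the same projection of the corona algebra, so $w_n=e^{2\pi ih_n}$ has the same class as $e^{2\pi ih}$.
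\end{proof}

\begin{lemma}\label{l:local}
Let $\F\subseteq\A$ be finite and let $\epsilon>0$. There is a finitely generated subgroup $G\subseteq K_0(\A)$ containing $[1]$ with the following property. For every $C^*$-algebra $\fC$ and every homomorphism $\gamma\colon G\to K_1(\fC)$, there is $w\in U(1+\K\otimes\fC)$ with finite dimensional support such that
\[
[w]=\gamma([1])\quad\text{and}\quad\|[w,\pi(a)]\|<\epsilon\quad(a\in\F).
\]
\end{lemma}

\begin{proof}
Let $(G_n)$ be as in the introduction, and suppose that each $G_n$ has a counterexample $\gamma_n\colon G_n\to K_1(\fC_n)$. By Voiculescu's theorem in (F1), a solution for $\K\otimes\fC_n$ gives one for $\fC_n$. So we may assume that each $\fC_n$ is stable.

Put $\D=\prod\fC_n/\bigoplus\fC_n$. Each $g\in K_0(\A)$ lies in $G_n$ for all large $n$, so by (F2) the formula $\gamma(g)=(\gamma_n(g))_n$ defines a homomorphism $\gamma\colon K_0(\A)\to K_1(\D)$. Since $K_0(\A)$ has a countable presentation, $\gamma$ factors through $K_1$ of a separable subalgebra of $\D$. Lemma \ref{l:global} therefore gives $w\in U(1+\K\otimes\D)$ with $[w]=\gamma([1])$ and $\|[w,\pi(a)]\|<\epsilon$ for $a\in\F$. We may take $w$ to be supported on a finite dimensional subspace $\HS_0$.

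Lift $w$ to a sequence of unitaries $w_n\in U(1+\K(\HS_0)\otimes\fC_n)$. For large $n$ we have $[w_n]=\gamma_n([1])$ and $\|[w_n,\pi(a)]\|<\epsilon$ for $a\in\F$. This contradicts the choice of $\gamma_n$.
\end{proof}

\subsection{Small hereditary subalgebras}
The next lemma is a variant of the excision of pure states \cite{AAP}, in the spirit of Popa's local approximation \cite{Po}.

\begin{lemma}\label{l:transfer}
Let $\HS_0\neq0$ be a finite dimensional subspace of $\HS$, let $\F\subseteq\A$ be finite and let $\delta>0$. There is a nonzero hereditary subalgebra $\B\subseteq\A$ with the following property. For every $w\in U(1+\K(\HS_0)\otimes\B\otimes\ZC)$ there is $W\in U(\A\otimes\ZC)$ such that $[W]=[w]$ in $K_1(\A\otimes\ZC)$ and
\[
\|[W,a\otimes1]\|\le\|[w,\pi(a)]\|+\delta\quad(a\in\F).
\]
\end{lemma}

\begin{proof}
We may assume that $\F=\F^*$. Extend an orthonormal basis of $\HS_0$ to an orthonormal basis $\xi_1,\dots,\xi_k$ of $\HS_1=\HS_0+\operatorname{span}\pi(\F)\HS_0$. Let $\rho(a)\in\M_k$ be the compression of $\pi(a)$ to $\HS_1$, and let $P\in\M_k$ be the projection onto $\HS_0$. Kadison's transitivity theorem, applied to the real and imaginary parts of matrix units, gives $v_1,\dots,v_k\in\A$ with
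\[
\pi(v_i)\xi_1=\xi_i,\qquad\pi(v_i^*)\xi_j=\delta_{ij}\xi_1.
\]
Let $V$ be the row $(v_1,\dots,v_k)$. Every entry $d$ of the matrices $V^*V-1$ and $(aV-V\rho(a))P$, for $a\in\F$, satisfies $\pi(d)\xi_1=0$. So the sum $c=\sum d^*d$ over these entries is not invertible.

For $0<\eta<1$, let $\B$ be the hereditary subalgebra generated by $(\eta^2-c)_+\neq0$, and let $e\in\A^{**}$ be the spectral projection of $c$ for $[0,\eta^2)$. Then $e$ acts as a unit on $\B$, and $\|de\|\le\eta$ for each entry $d$. Hence
\begin{equation}\label{e:excise}
\|(V^*V-1)e\|\le k\eta,\qquad\|(aV-V\rho(a))Pe\|\le k\eta\quad(a\in\F).
\end{equation}
Below we omit tensor factors $1$, and $O(\eta)$ denotes a term of norm at most $\eta$ times a constant depending only on $V$ and $\F$.

Given $w$, put $x=w-1\in\M_k(\B\otimes\ZC)$ and $Y=1+VxV^*\in\A\otimes\ZC$. We have $\|x\|\le2$ and $x=PexeP$. Since $w$ is unitary, \eqref{e:excise} gives
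\[
Y^*Y-1=Vx^*(V^*V-1)xV^*=O(\eta),
\]
and likewise $YY^*-1=O(\eta)$. So for small $\eta$ the unitary $W=Y|Y|^{-1}$ is defined and equals $Y+O(\eta)$. Applying \eqref{e:excise} to $a$ and to $a^*$, we get
\[
[Y,a]=Ve\,[x,\rho(a)]\,eV^*+O(\eta)\quad(a\in\F).
\]
Here $\|Ve\|^2\le1+k\eta$, and $[x,\rho(a)]=[w,\pi(a)]$ by the choice of $\HS_1$. This gives the commutator estimate once $\eta$ is small, independently of $w$.

Finally, elementary row and column operations reduce the matrix
\[
\begin{pmatrix}1&-V\\ xV^*&1_k\end{pmatrix}
\]
both to $Y\oplus1_k$ and to $1\oplus(1_k+xV^*V)$. As $1_k+xV^*V=w+O(\eta)$, we get $[W]=[Y]=[w]$ for small $\eta$.
\end{proof}

In the following lemma it is essential that $\fC$ and $\tilde\gamma$ do not depend on $\B$.

\begin{lemma}\label{l:model}
Let $G$ be a finitely generated abelian group and let $\gamma\colon G\to K_1(\A)$ be a homomorphism. There are a $C^*$-algebra $\fC$ and a homomorphism $\tilde\gamma\colon G\to K_1(\fC)$ with the following property. For every nonzero hereditary subalgebra $\B\subseteq\A$ there is a $*$-homomorphism $\theta\colon\fC\to\B\otimes\ZC$ such that $\theta_*\circ\tilde\gamma=\gamma$ as maps into $K_1(\A\otimes\ZC)$.
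\end{lemma}

\begin{proof}
Each such $\B$ is infinite dimensional, so it contains any finite number of pairwise orthogonal nonzero hereditary subalgebras. By taking direct sums, it suffices to treat a nonzero cyclic group $G$. Let $g$ be a generator and put $y=\gamma(g)$.

Given $\B$, choose $0\neq b\in\B_+$. Since $\A$ is simple and unital, for every large $q$ we can write $1=\sum_{i=1}^q x_i^*x_i$ with $x_i\in b\A$. Then $\psi(a)=(x_iax_j^*)_{i,j}$ defines a $*$-homomorphism $\psi\colon\A\to\B\otimes\M_q$. As a map into $\A\otimes\M_q$ it is conjugation by an isometric column, so it induces the identity of $K_1(\A)$.

\emph{Case 1: $G=\Z$.} Let $\fC=C_0(\mathbb{T}\setminus\{1\})$, and let $\tilde\gamma(g)$ be the class of the identity function on $\mathbb{T}$. The map $\psi$ shows that $y$ comes from $K_1(\B)$. By (F4), $y=[u]$ for some $u\in U(1+\B\otimes\ZC)$. Put $\theta(f)=f(u)$.

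\emph{Case 2: $G=\Z/m$.} Consider the dimension drop algebras
\[
I_n=\{f\in C([0,1],\M_n) : f(0)=0,\ f(1)\in\mathbb{C}1\}.
\]
Evaluation at $1$ gives an exact sequence
\[
K_1(\A\otimes S\M_n)\longrightarrow K_1(\A\otimes I_n)\xrightarrow{\ \ev_*\ }K_1(\A)\xrightarrow{\ n\ }K_1(\A).
\]
As $my=0$, we can lift $y$ to $z_0\in K_1(\A\otimes I_m)$, and $mz_0$ comes from $K_1(\A\otimes S\M_m)$. Put $n=m^2$. The inclusion $I_m\to I_n$ given by $f\mapsto f\otimes1_m$ commutes with $\ev$, and on the groups $K_1(\A\otimes S\M_j)=K_0(\A)$ it induces multiplication by $m$. So in $K_1(\A\otimes I_n)$ we have $mz_0=mz_1$ for some $z_1\in\ker\ev_*$. Then $z=z_0-z_1$ satisfies $mz=0$ and $\ev_*(z)=y$. Let $\fC=\A\otimes I_n$ and $\tilde\gamma(g)=z$.

Given $\B$, choose $\psi$ as above with $q\equiv1\pmod n$, and let $\theta$ be the composition
\[
\A\otimes I_n\xrightarrow{\ \psi\otimes\id\ }\B\otimes\M_q\otimes I_n\subseteq\B\otimes\ZC_{q,n}\subseteq\B\otimes\ZC.
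\]
By (F3), the image of $z$ in $K_1(\A\otimes\ZC_{q,n})$ comes from some $y'\in K_1(\A)$ under $a\mapsto a\otimes1$. Evaluation at $0$ gives $ny'=0$, and evaluation at $1$ gives $qy'=y$. Since $q\equiv1\pmod n$, we conclude that $\theta_*(z)=y'=y$.
\end{proof}

\section{The approximately inner automorphisms of a $\ZC$-stable $C^*$-algebra}\label{s:main}

We keep the hypotheses of Section \ref{s:unitaries}. For a finite set $\F\subseteq\A$ and $\epsilon>0$, put
\[
X(\F,\epsilon)=\{[w]\in K_1(\A) : w\in U(\A),\ \|[w,a]\|<\epsilon\text{ for all }a\in\F\}.
\]
We show that these sets and the subgroups $H(G)$ define the same topology on $K_1(\A)$.

\subsection{Property (C)}
In view of (F4), the definition in \cite{NR1} takes the following form.

\begin{definition}
$\A$ has \emph{Property (C)} if every $X(\F,\epsilon)$ contains $H(G)$ for some finitely generated subgroup $G\subseteq K_0(\A)$ with $[1]\in G$.
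\end{definition}

\begin{theorem}\label{t:C}
$\A$ has Property (C).
\end{theorem}

\begin{proof}
Given $\F$ and $\epsilon$, take $G$ from Lemma \ref{l:local} for $\F$ and $\epsilon/2$. Let $\gamma\colon G\to K_1(\A)$ be a homomorphism. Choose, in this order:
\begin{enumerate}
\item $\fC$ and $\tilde\gamma\colon G\to K_1(\fC)$, by Lemma \ref{l:model};
\item $w\in U(1+\K\otimes\fC)$, supported on a finite dimensional $\HS_0\neq0$, with $[w]=\tilde\gamma([1])$ and $\|[w,\pi(a)]\|<\epsilon/2$ for $a\in\F$, by Lemma \ref{l:local};
\item $\B$, by Lemma \ref{l:transfer} for $\HS_0$, $\F$ and $\delta=\epsilon/2$;
\item $\theta\colon\fC\to\B\otimes\ZC$ with $\theta_*\circ\tilde\gamma=\gamma$, by Lemma \ref{l:model}.
\end{enumerate}
The unitary $1+(\id\otimes\theta)(w-1)$ is supported on $\HS_0$, has class $\gamma([1])$, and satisfies the same commutator bounds as $w$. By the choice of $\B$, there is $W\in U(\A\otimes\ZC)$ with $[W]=\gamma([1])$ and $\|[W,a\otimes1]\|<\epsilon$ for $a\in\F$.

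Compose the isomorphism $\Phi$ of (F3) with an inner automorphism so that $\Phi(a)$ is as close as we need to $a\otimes1$ for $a\in\F$. Then $\Phi^{-1}(W)$ shows that $\gamma([1])\in X(\F,\epsilon)$.
\end{proof}

\subsection{The structure of $\Inn(\A)$}
The next lemma and the completion argument after it come from \cite[Section 4]{ER} and \cite[Section 2]{NR1}. We include the proofs.

\begin{lemma}\label{l:converse}
Let $G\subseteq K_0(\A)$ be a finitely generated subgroup containing $[1]$. Then $H(G)$ contains some $X(\F,\epsilon)$.
\end{lemma}

\begin{proof}
Otherwise there are unitaries $w_n\in\A$ with $[w_n]\notin H(G)$ and $\|[w_n,a]\|\to0$ for all $a\in\A$. They define a unitary $w$ in $\A_\infty=\ell^\infty(\A)/c_0(\A)$ which commutes with $\A$. Sending a projection $p\in\M_k(\A)$ to the unitary $p(w\otimes1_k)+1_k-p$ gives a homomorphism
\[
K_0(\A)\longrightarrow K_1(\A_\infty)\longrightarrow\prod K_1(\A)\Big/\bigoplus K_1(\A),
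\]
which takes $[1]$ to $([w_n])_n$. Lift the images of finitely many generators of $G$ to the product. The finitely many defining relations of $G$ then hold in all large coordinates. So for large $n$ we obtain a homomorphism $G\to K_1(\A)$ taking $[1]$ to $[w_n]$, a contradiction.
\end{proof}

\begin{theorem}\label{t:main}
Let $\A$ be a separable, simple, unital, nuclear, $\ZC$-stable $C^*$-algebra satisfying the UCT. Let $G_1\subseteq G_2\subseteq\cdots$ be finitely generated subgroups of $K_0(\A)$ which contain $[1]$ and have union $K_0(\A)$.
\begin{enumerate}
\item[(a)] The group $\Inn_0(\A)$ is topologically simple.
\item[(b)] The assignment $\Ad(u)\mapsto([u]+H(G_n))_n$ induces an isomorphism of topological groups
\[
\Inn(\A)/\Inn_0(\A)\cong\varprojlim K_1(\A)/H(G_n),
\]
where each $K_1(\A)/H(G_n)$ is discrete. In particular, the quotient is totally disconnected.
\end{enumerate}
\end{theorem}

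\begin{proof}
Part (a) is Theorem \ref{t:simple}. For (b), put $Q=\Inn(\A)/\Inn_0(\A)$. This is a Polish group, being the quotient of a Polish group by a closed normal subgroup. By (F4), $[u]\mapsto\Ad(u)\Inn_0(\A)$ defines a homomorphism $j\colon K_1(\A)\to Q$ with dense range. So $Q$ is an abelian Polish group, and is therefore complete.

The images in $Q$ of the open sets
\[
\mathcal{V}=\{\alpha\in\Inn(\A) : \|\alpha(a)-a\|<\epsilon\text{ for all }a\in\F\}
\]
form a neighbourhood basis of the identity. Since $\mathcal{V}$ is open, $\Inn_0(\A)\mathcal{V}=\Ad(U(\A)_0)\mathcal{V}$. Thus $j([u])$ lies in the image of $\mathcal{V}$ exactly when $\Ad(v^*u)\in\mathcal{V}$ for some $v\in U(\A)_0$, that is, exactly when $[u]\in X(\F,\epsilon)$.

Hence $Q$ is the Hausdorff completion of $K_1(\A)$ for the group topology in which the sets $X(\F,\epsilon)$ form a basis at $0$. The subgroup $H(G)$ decreases as $G$ increases, and every finitely generated $G$ lies in some $G_n$. So by Theorem \ref{t:C} and Lemma \ref{l:converse}, the subgroups $H(G_n)$ form another basis at $0$. The completion for this basis is $\varprojlim K_1(\A)/H(G_n)$.
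\end{proof}

\begin{corollary}
The conclusions of Theorem \ref{t:main} hold for every algebra in $\mathcal{A}_{\ZC}$.
\end{corollary}

\begin{proof}
Let $\A\in\mathcal{A}_{\ZC}$. Only the UCT for $\A$ itself needs checking. Define $\ZC_{2^\infty,3^\infty}$ as in (F3), with UHF algebras in place of matrix algebras. Then $\A\otimes\ZC_{2^\infty,3^\infty}$ is an extension of $\A\otimes(\M_{2^\infty}\oplus\M_{3^\infty})$ by $S\A\otimes\M_{6^\infty}$, so it satisfies the UCT. It is $KK$-equivalent to $\A$, because $\ZC_{2^\infty,3^\infty}$ satisfies the UCT and has the $K$-theory of $\mathbb{C}$.
\end{proof}

\begin{remark}\label{r:exact}
Let $\A\in\mathcal{A}_{\ZC}$ and put $J(\A)=(\underline{K}(\A),T(\A),U(\A)/CU(\A))$, where $CU(\A)$ is the closed commutator subgroup. Let $\Aut(J(\A))_1$ be the group of compatible triples of automorphisms that preserve the order and the class of the unit. The last theorem of \cite{NR2} also states that
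\[
1\longrightarrow\Inn(\A)\longrightarrow\Aut(\A)\longrightarrow\Aut(J(\A))_1
\]
is exact, and that the last map is onto when $K_1(\A)$ is torsion free. This is independent of Theorem \ref{t:main}. As in \cite{NR2}, it follows from two classification results.
\begin{enumerate}
\item[(i)] Two unital endomorphisms of $\A$ are approximately unitarily equivalent if and only if they induce the same maps on $J(\A)$ \cite{LN}.
\item[(ii)] If $K_1(\A)$ is torsion free, then every element of $\Aut(J(\A))_1$ is induced by a unital endomorphism. See \cite{LN} for free $K_1(\A)$, and \cite[Theorem B]{CGSTW} in general. The additional compatibility condition in \cite{CGSTW} is automatic for torsion free $K_1(\A)$.
\end{enumerate}
Exactness is (i). Applying (ii) to an element and to its inverse gives endomorphisms $\varphi$ and $\psi$ whose two compositions are approximately inner, by (i). Elliott's intertwining argument then gives an automorphism approximately unitarily equivalent to $\varphi$, and this automorphism induces the given element.
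\end{remark}

\begin{thebibliography}{99}

\bibitem{AAP} C. A. Akemann, J. Anderson and G. K. Pedersen, \emph{Excising states of $C^*$-algebras}, Canad. J. Math. \textbf{38} (1986), 1239--1260.

\bibitem{AD} H. Ando and M. Doucha, \emph{Lie theoretic approach to unitary groups of $C^*$-algebras}, arXiv:2312.01794.

\bibitem{BKS} M. Bre\v{s}ar, E. Kissin and V. S. Shulman, \emph{Lie ideals: from pure algebra to $C^*$-algebras}, J. Reine Angew. Math. \textbf{623} (2008), 73--121.

\bibitem{CGSTW} J. R. Carri\'on, J. Gabe, C. Schafhauser, A. Tikuisis and S. White, \emph{Classifying $^*$-homomorphisms I: Unital simple nuclear $C^*$-algebras}, arXiv:2307.06480.

\bibitem{DE} M. Dadarlat and S. Eilers, \emph{On the classification of nuclear $C^*$-algebras}, Proc. London Math. Soc. \textbf{85} (2002), 168--210.

\bibitem{ER} G. A. Elliott and M. R{\o}rdam, \emph{The automorphism group of the irrational rotation $C^*$-algebra}, Comm. Math. Phys. \textbf{155} (1993), 3--26.

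\bibitem{He} I. N. Herstein, \emph{Topics in ring theory}, University of Chicago Press, 1969.

\bibitem{Hu} S. Hua, \emph{$K$-stability of $\ZC$-stable $C^*$-algebras}, arXiv:2406.11084.

\bibitem{Ji} X. Jiang, \emph{Nonstable $K$-theory for $\ZC$-stable $C^*$-algebras}, arXiv:math/9707228.

\bibitem{JS} X. Jiang and H. Su, \emph{On a simple unital projectionless $C^*$-algebra}, Amer. J. Math. \textbf{121} (1999), 359--413.

\bibitem{Ka} G. G. Kasparov, \emph{Hilbert $C^*$-modules: theorems of Stinespring and Voiculescu}, J. Operator Theory \textbf{4} (1980), 133--150.

\bibitem{LN} H. Lin and Z. Niu, \emph{Homomorphisms into simple $\ZC$-stable $C^*$-algebras}, J. Operator Theory \textbf{71} (2014), 517--569; arXiv:1003.1760.

\bibitem{NR1} P. W. Ng and E. Ruiz, \emph{The automorphism group of a simple tracially AI algebra}, Comm. Math. Phys. \textbf{280} (2008), 427--444; arXiv:math/0703674.

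\bibitem{NR2} P. W. Ng and E. Ruiz, \emph{The automorphism group of a simple $\ZC$-stable $C^*$-algebra}, Trans. Amer. Math. Soc. \textbf{365} (2013), 4081--4120; arXiv:1003.2404.

\bibitem{Pa} W. L. Paschke, \emph{$K$-theory for commutants in the Calkin algebra}, Pacific J. Math. \textbf{95} (1981), 427--434.

\bibitem{Po} S. Popa, \emph{On local finite-dimensional approximation of $C^*$-algebras}, Pacific J. Math. \textbf{181} (1997), 141--158.

\bibitem{Ro} L. Robert, \emph{Normal subgroups of invertibles and of unitaries in a $C^*$-algebra}, J. Reine Angew. Math. \textbf{756} (2019), 285--319; arXiv:1603.01884.

\bibitem{Rd} M. R{\o}rdam, \emph{The stable and the real rank of $\ZC$-absorbing $C^*$-algebras}, Internat. J. Math. \textbf{15} (2004), 1065--1084.

\bibitem{RS} J. Rosenberg and C. Schochet, \emph{The K\"unneth theorem and the universal coefficient theorem for Kasparov's generalized $K$-functor}, Duke Math. J. \textbf{55} (1987), 431--474.

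\bibitem{Vo} D. Voiculescu, \emph{A non-commutative Weyl--von Neumann theorem}, Rev. Roumaine Math. Pures Appl. \textbf{21} (1976), 97--113.

\bibitem{WY} R. Willett and G. Yu, \emph{Higher index theory}, Cambridge University Press, 2020.

\end{thebibliography}

\end{document}
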